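\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\bH}{\mathbf H}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bB}{\mathbf B}
\newcommand{\bW}{\mathbf W}
\newcommand{\ba}{\mathbf a}
\newcommand{\bu}{\mathbf u}
\newcommand{\bs}{\mathbf s}
\newcommand{\bv}{\mathbf v}
\newcommand{\bd}{\mathbf d}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{Capacity Region of the $3$-User Rank-Deficient MIMO Interference Channel to Within a Constant Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
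\maketitle

\begin{abstract}
We characterize, to within a constant number of bits, the ergodic capacity region of the $3$-user multiple-input multiple-output (MIMO) interference channel with Rayleigh or phase fading. The nine link strengths are arbitrary, and the gap does not depend on them. The antenna numbers and the ranks of the nine channel matrices are also arbitrary, provided that the total numbers of transmit and receive antennas differ, or that some terminal can separate its two interfering links. The approximating region is given by a linear program, which allocates signal levels along the alignment chains of the interfering links. In the remaining configurations a chain may close on itself, and the same region is accurate to within $O(\sqrt{\log \mathrm{SNR}})$ bits. We show that this order is attained by three single-antenna users with phase fading. For that channel, no formula of the kind known for two users has a bounded gap.
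\end{abstract}

\section{Introduction}
The capacity region of the two-user Gaussian interference channel (IC) is known to within one bit, whatever the strengths of its four links \cite{ETW}. With multiple antennas, the gap depends only on the antenna numbers \cite{KV}. For three or more users, most of what is known concerns the degrees of freedom (DoF), beginning with \cite{CJ}. Wang, Gou and Jafar \cite{WGJ} found the DoF of the $3$-user $M_T\times M_R$ MIMO-IC by means of subspace alignment chains, and the same chains decide the feasibility of linear alignment \cite{BCT}. Rank-deficient channel matrices were treated in \cite{KRJ} for $M_T=M_R$, and by Zeng \emph{et al.} \cite{Zeng} for all $M_T$ and $M_R$. The achievability results of \cite{WGJ,Zeng} use spatial extensions, which have been removed in some cases \cite{Torr}. A DoF result regards all links as equally strong and leaves an error of $\mathrm o(\log\mathrm{SNR})$. It therefore does not determine the capacity of a network with given path losses, even approximately.

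The finer results available beyond two users require a special topology or symmetry. Bounded gaps are known for many-to-one and one-to-many channels \cite{BPT}, for a class of symmetric single-input multiple-output channels \cite{GJ}, and, outside an outage set, for the sum capacity of the symmetric single-antenna channel \cite{OEN}. The generalized DoF allow unequal strengths but keep the $\mathrm o(\log\mathrm{SNR})$ error. They have been found for symmetric and partly symmetric patterns of strengths \cite{JV,BLK,Chen}. Under fading, ergodic alignment gives every user half of its interference-free rate \cite{NGJV}. This is sum-optimal when suitable interfering links are exactly as strong as direct links \cite{Jafar}, but it is not optimal in general.

In this paper, we approximate the whole capacity region of the $3$-user fading MIMO-IC, with no symmetry among the antenna numbers, the ranks or the link strengths. For the antenna numbers and ranks considered in \cite{Zeng}, the gap is constant whenever $M_T\ne M_R$, and also whenever the two interfering ranks add up to at most $\min(M_T,M_R)$. To our knowledge, this is the first constant-gap characterization of a fully connected MIMO-IC with more than two users and unrestricted link strengths. The dividing line is whether the alignment chains are open or closed. Along an open chain, a bounded number of signal layers suffices. Along a closed chain, the signal levels themselves form a long alignment chain, which can force the signals to have many layers. We prove that these layers have a price, and that the gap can then grow like $\sqrt{\log\mathrm{SNR}}$.

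Following \cite{WGJ,Zeng}, we begin with a change of basis that makes the interfering links partially connected. We obtain it for all antenna numbers and ranks from the classification of cycles of linear maps \cite{GR,Serg}. The outer bound measures the information that each signal carries at each noise level, in the spirit of the incremental channel of \cite{GSV}. The achievable scheme aligns binary digits, as suggested by the deterministic model \cite{ADT,BPT,CJS}. It matches fading states as in \cite{NGJV}, and it turns fading phases into integer-valued effective links as in computation alignment \cite{NNW}. The remaining step is to separate the desired signal from the aligned interference with a bounded loss. For this we rotate different copies of the chains independently and count confusable pairs. The idea of counting such pairs for a random link goes back to Marstrand's projection theorem, and a related use appears in \cite{NM}.

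\emph{Notations:} Logarithms are to base two, $\iota=\sqrt{-1}$ and $x^+=\max(x,0)$. Vectors and matrices are in boldface, and $\|\cdot\|$ is the Euclidean or operator norm. The letter $c$ denotes an absolute constant whose value may change from line to line.

\section{System Model}\label{sec:model}
There are three transmitter--receiver pairs, each with an independent message. Transmitter $j$ has $M_j$ antennas, receiver $i$ has $N_i$ antennas, and $m$ is the largest of these six numbers. At time $t$, receiver $i$ observes
\begin{equation}\label{eq:model}
\mathbf y_i(t)=\sum_{j=1}^3 2^{a_{ij}/2}e^{\iota\theta_{ij}(t)}\bH_{ij}(t)\mathbf x_j(t)+\mathbf z_i(t).
\end{equation}
The noise is i.i.d.\ $\mathcal{CN}(\mathbf 0,\mathbf I)$, and each transmitter has average power at most one. The real number $a_{ij}$, called the \emph{strength} of link $(i,j)$, is its signal-to-noise ratio (SNR) on a logarithmic scale. We write $\ba=(a_{ij})$ and $L=\max(1,\max_{i,j}a_{ij})$. The matrix $\bH_{ij}$ has rank $D_{ij}$, and $D_k\triangleq D_{kk}\ge1$.

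The state $(\bH(t),\theta(t))$ is i.i.d.\ over time and is known to all terminals at time $t$. The nine phases $\theta_{ij}$ are uniform, and they are independent of each other and of $\bH$. We consider two laws for $\bH$.
\begin{enumerate}
\item \emph{Rayleigh fading:} The $\bH_{ij}$ are independent. Each is a product of an $N_i\times D_{ij}$ and a $D_{ij}\times M_j$ matrix with i.i.d.\ $\mathcal{CN}(0,1)$ entries. A full-rank link may also be a single such matrix. The phases do not change this law, and knowing them separately amounts to common randomness.
\item \emph{Phase fading:} $\bH$ is drawn once from the preceding law and then held fixed. All statements hold for almost every such $\bH$.
\end{enumerate}

Let $\cC(\ba)$ be the capacity region. Two regions are \emph{within $\Delta$} of each other if, for every $(R_1,R_2,R_3)$ in either of them, the triple $((R_k-\Delta)^+)_k$ lies in the other.

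\section{Main Results and Discussions}\label{sec:main}
The six interfering links join the terminals in a hexagon,
\[
\mathrm{Tx}\,1-\mathrm{Rx}\,2-\mathrm{Tx}\,3-\mathrm{Rx}\,1-\mathrm{Tx}\,2-\mathrm{Rx}\,3-\mathrm{Tx}\,1 .
\]
We call the coordinates at a terminal, in a basis still to be chosen, its \emph{ports}. Let $\cP_j$ be the $M_j$ ports of transmitter $j$, and let $\cQ_i$ be the $N_i$ ports of receiver $i$. An \emph{open chain} is a path of ports that follows the hexagon in one direction. It may consist of one port, and it may go around several times. A \emph{closed chain} is a cycle of six ports that goes around once. A \emph{chain graph} $\Gamma$ is a disjoint union of chains that covers all ports.

We say that $\bH$ has \emph{type} $\Gamma$ if there are invertible matrices $\bT_j$ and $\bB_i$ such that, for $i\ne j$, the $(q,p)$ entry $\lambda_{qp}$ of $\bB_i\bH_{ij}\bT_j$ is nonzero exactly when $pq$ is an edge of $\Gamma$. Lemma~\ref{lem:form} shows that the antenna numbers and ranks determine a chain graph $\Gamma$ that is the type of $\bH$ almost surely. We fix this graph. It can be computed by reducing one random sample to canonical form \cite{Serg}.

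A \emph{profile} consists of measurable functions
\[
\alpha_p:\mathbb R\to[0,1]\ \text{ vanishing outside }[-L,0),\qquad
\beta_q:\mathbb R\to[0,1]\ \text{ vanishing outside }[0,L),
\]
one for each transmit port $p$ and each receive port $q$. Their argument $z$ is a signal level, that is, the logarithm of a power. We think of $\alpha_p(z)$ as the fraction of level $z$ used by port $p$, and of $\beta_q(z)$ as the fraction occupied by interference at port $q$. The profile is \emph{admissible} if, for every edge $pq$ of $\Gamma$ with $p\in\cP_j$ and $q\in\cQ_i$,
\begin{equation}\label{eq:adm}
\beta_q(z)\ge\alpha_p(z-a_{ij})\qquad\text{for all }z\ge0 .
\end{equation}
For $0\le b\le b'$, define
\begin{equation}\label{eq:Phi}
\Phi_k(b,b')=\int_0^b\sum_{q\in\cQ_k}\big(1-\beta_q(z)\big)\,dz+D_k(b'-b)+\int_{b'}^\infty\sum_{p\in\cP_k}\alpha_p(z-a_{kk})\,dz .
\end{equation}
The three terms count the free space below level $b$, what the direct link can carry between $b$ and $b'$, and the desired signal above $b'$. Let $\cR(\ba)$ be the set of nonnegative triples for which some admissible profile satisfies
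\begin{equation}\label{eq:region}
R_k\le\Phi_k(b,b')\qquad\text{for }k=1,2,3\text{ and all }0\le b\le b'.
\end{equation}
Enlarging $L$ in these definitions does not change the region. Hence $\cR(\mu\ba)=\mu\cR(\ba)$ for $\mu>0$.

\begin{theorem}\label{thm:const}
Suppose that at least one of the following holds:
\begin{itemize}
\item[(A)] $M_1+M_2+M_3\ne N_1+N_2+N_3$;
\item[(B)] at some terminal, the ranks of the two interfering links add up to at most its number of antennas.
\end{itemize}
Then, for all link strengths $\ba$, the capacity region $\cC(\ba)$ is within $\Delta$ of $\cR(\ba)$. The constant $\Delta$ depends only on $m$ under Rayleigh fading, and only on $\bH$ under phase fading.
\end{theorem}

\begin{theorem}\label{thm:sqrt}
For arbitrary antenna numbers and ranks, $\cC(\ba)$ is within $\Delta\sqrt L$ of $\cR(\ba)$, with the same kind of constant $\Delta$.
\end{theorem}

Theorem~\ref{thm:const} cannot be extended to all configurations. Call a function $F$ \emph{homogeneous} if $F(\mu\ba)=\mu F(\ba)$ for all $\mu>0$.

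\begin{theorem}\label{thm:lower}
Consider three single-antenna users with $\bH_{ij}=1$ and phase fading. There are strengths with arbitrarily large $L$ for which $(L/2,L/2,L/2)\in\cR(\ba)$, while the sum capacity is at most
\[
\frac{3L}{2}-\frac{\sqrt L}{6}+4 .
\]
Moreover, no homogeneous function of $\ba$ approximates the sum capacity of this channel uniformly to within $\mathrm o(\sqrt L)$.
\end{theorem}

\begin{remark}
In the model of \cite{Zeng}, the terminals have $M_T$ or $M_R$ antennas, and every terminal has two interfering links, of ranks $D'$ and $D''$ say. Theorem~\ref{thm:const} covers all cases except $M_T=M_R<D'+D''$.
\end{remark}

\begin{remark}
The approximations in \cite{ETW,BPT} are built from finitely many logarithms of ratios of positive polynomials in the link SNRs, by linear combinations, maxima and minima. Every such expression is within a constant of a homogeneous function. By Theorem~\ref{thm:lower}, none of them has a bounded gap for three single-antenna users.
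\end{remark}

\begin{remark}
For integer strengths, $\cR(\ba)$ is given by a finite linear program with $O(mL)$ variables. Indeed, averaging a profile over unit intervals preserves \eqref{eq:adm} and the values of $\Phi_k$ at integer points. For the resulting step functions, $\Phi_k$ is minimized at an integer point.
\end{remark}

We illustrate the region with two special cases.

\subsubsection{Equal strengths}
If every $a_{ij}$ equals $L$, averaging over the supports allows us to take the $\alpha_p$ and $\beta_q$ constant. Then \eqref{eq:adm} and \eqref{eq:region} become
\[
\beta_q\ge\alpha_p\ \text{ on every edge},\qquad
\frac{R_k}{L}\le\min\Big(D_k,\ \sum_{p\in\cP_k}\alpha_p,\ N_k-\sum_{q\in\cQ_k}\beta_q\Big).
\]
This is the DoF region of the fading channel. It needs neither the spatial extension nor the symmetry assumed in \cite{Zeng}.

\subsubsection{$M_j=2$ and $N_i=3$, with full ranks}
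At each receiver, the two interfering column spaces meet in a line. The preimages of these lines give a basis at each transmitter. Thus $\Gamma$ consists of three open chains, each with two transmit ports and three receive ports. Along such a chain, the $\beta$'s add up to at least $3/2$ times the $\alpha$'s. With equal strengths, the constant profile $3/5$ is optimal and gives $6L/5$ per user, in agreement with \cite{WGJ}.

Now let the direct links have strength $a_d$ and the interfering links strength $a_c$, where $a_d\ge2a_c\ge0$. Summing $\Phi_k(0,0)+2\Phi_k(a_c,a_c)$ over $k$ gives $\sum_kR_k\le6a_d-4a_c$ on $\cR(\ba)$. Equality is attained by $\alpha_p=1/3$ on $[-a_c,0)$, $\alpha_p=1$ on $[-a_d,-a_c)$, and $\beta_q=1/3$ on $[0,a_c)$. The sum capacity is therefore $6a_d-4a_c+O(1)$.

\section{Equivalent Partially-Connected Channel}\label{sec:form}
Suppose that $\bH$ has type $\Gamma$, and put $\bG_{ij}=\bB_i\bH_{ij}\bT_j$ for all $i,j$. By rescaling ports, we make $\lambda_{qp}=1$ on all open chains.

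Associate the columns of $[\bG_{kk}\ \ \mathbf I]$ with the ports in $\cP_k\cup\cQ_k$. Call a set $\cS$ of $N_k$ of these ports a \emph{frame} if it contains at most $D_k$ transmit ports. Let $\bG_{\cS}$ be the square matrix formed by its columns. We measure the conditioning of the channel by two numbers:
\begin{align*}
\tau&=\log\max\big\{\|\bT_k^{\pm1}\|^2,\ \|\bB_k^{\pm1}\|^2,\ \|\bG_{kk}\|^2,\ \|\bG_{\cS}^{-1}\|^2:\ \text{all users $k$ and frames }\cS\big\},\\
\xi&=\max\big\{\big|\log|\lambda_{qp}|^2\big|:\ pq\text{ an edge of }\Gamma\big\},
\end{align*}
with $\xi=0$ if there are no edges. Put $\kappa=\E\,\tau$ and $\kappa'=\E\,\xi$. These numbers do not depend on $\ba$, and $\kappa'=0$ if $\Gamma$ has no closed chain.

\begin{lemma}\label{lem:form}
Under the Rayleigh law, there is a chain graph $\Gamma$ such that $\bH$ has type $\Gamma$ almost surely. Under (A) or (B), it can be taken to have no closed chain. The bases can be chosen measurably so that $\kappa$ and $\kappa'$ are finite.
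\end{lemma}

\begin{IEEEproof}
We use the classification of cycles of linear maps with arbitrary orientation \cite[Sec.~11.1]{GR}, \cite{Serg}. For the hexagon, it states that after a change of bases every six-tuple $(\bH_{ij})_{i\ne j}$ is a direct sum of pieces of two kinds. The first kind is an open chain with all weights equal to one. In the second kind, five maps are identities and the sixth is a Jordan block with a nonzero eigenvalue.

Let $\cV$ be the variety of six-tuples with $\operatorname{rank}\bH_{ij}\le D_{ij}$. It is a polynomial image of the space of Gaussian factors. It is therefore irreducible, and its proper Zariski-closed subsets have probability zero. For a chain graph $\Gamma$ with $D_{ij}$ edges over each link, let $\cV_\Gamma\subset\cV$ be the set of tuples of type $\Gamma$. This set is constructible, by Chevalley's theorem. A nonsingular Jordan block is a limit of nonsingular diagonalizable matrices, which give closed chains. Hence the finitely many sets $\cV_\Gamma$ are together dense in $\cV$, and so one of them is Zariski dense. A dense constructible set contains a nonempty Zariski-open set, so it has probability one. Among the graphs with $\cV_\Gamma$ dense, choose one with the fewest closed chains.

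Suppose that (B) holds at a receiver. The two interfering column spaces are then almost surely independent, so no port of that receiver has two edges, and there is no closed chain. The case of a transmitter follows by transposition.

Suppose that (A) holds. By transposition, we may assume $\sum N_i>\sum M_j$. Then some open chain $P$ has receive ports at both ends. Let it have $r+1$ ports. Assume that $\Gamma$ also has a closed chain. Replace these two chains by one open chain $P'$, which starts like $P$ and makes one more lap, and call the new graph $\Gamma'$.

Let $\mathbf e_0,\dots,\mathbf e_{r+6}$ be the basis vectors along $P'$. For odd $s$, the two links send $\mathbf e_s$ to $\mathbf e_{s-1}$ and $\mathbf e_{s+1}$. Fix $\mu\ne0$ and $\epsilon\ne0$, and use the new basis
\[
\mathbf e_{s+6}-\mu\mathbf e_s\quad(0\le s\le r),\qquad \epsilon\mathbf e_0,\dots,\epsilon\mathbf e_5 .
\]
The first group spans a copy of $P$. The second group forms a closed chain with five weights $1$ and one weight $\mu$, except that the image of $\epsilon\mathbf e_5$ has the extra term $\epsilon(\mathbf e_6-\mu\mathbf e_0)$. As $\epsilon\to0$, we obtain the direct sum of $P$ and this closed chain. Every closed chain can be rescaled to this form. Thus $\cV_\Gamma$ lies in the closure of $\cV_{\Gamma'}$, which contradicts the choice of $\Gamma$.

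Finally, by semialgebraic choice \cite{vdD}, the bases can be taken to be semialgebraic functions of the interfering matrices. These matrices are independent of $\bH_{kk}$. Hence all minors of $\bG_{kk}$ of order at most $D_k$ are almost surely nonzero, and every $\bG_{\cS}$ is invertible. So $2^\tau$ and $2^\xi$ are semialgebraic functions of the Gaussian factors, finite almost everywhere. Such a function $f$ satisfies an equation $\sum_{s\le r}P_sf^s=0$ with polynomial coefficients and $P_r\not\equiv0$. This gives $|f|\le1+\max_s|P_s/P_r|$. Since $\log|P|$ is integrable under the Gaussian law for every nonzero polynomial $P$, both means are finite.
\end{IEEEproof}

Under phase fading, $\kappa=\tau$ and $\kappa'=\xi$ are finite for almost every $\bH$. From now on, we use only that $\bH$ has type $\Gamma$ and that $\kappa$ and $\kappa'$ are finite. This also holds for the channel of Theorem~\ref{thm:lower}, where $\Gamma$ is one closed chain and $\tau=\xi=0$.

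Fix a direction around the hexagon. At each terminal, we number the ports chain by chain, and within a chain in that direction. The edges over each link then form an \emph{order-preserving matching}.

\section{Information Theoretic Outer Bound}\label{sec:outer}
\begin{proposition}\label{prop:outer}
Let $w\ge1$. If $(R_1,R_2,R_3)\in\cC(\ba)$, then $((R_k-\Delta_w)^+)_k\in\cR(\ba)$, where
\[
\Delta_w=3m\kappa+2mw+2m^2\kappa'L/w+3 .
\]
\end{proposition}

Consider reliable codes of length $n$. All information quantities in this section are conditioned on the whole state sequence, given which the three inputs are independent. The proof does not use the law of the phases, so it also applies to constant channels.

We repeatedly use the following fact. If a vector $\mathbf A$ is observed in independent Gaussian noise $\mathbf Z$ or $\mathbf Z'$, with covariances $\boldsymbol\Sigma\preceq\boldsymbol\Sigma'$, then
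\begin{equation}\label{eq:noise}
0\le I(\mathbf A;\mathbf A+\mathbf Z)-I(\mathbf A;\mathbf A+\mathbf Z')\le\log\det\boldsymbol\Sigma'-\log\det\boldsymbol\Sigma .
\end{equation}
The first inequality is data processing, and the second follows from $h(\mathbf A+\mathbf Z)\le h(\mathbf A+\mathbf Z')$. In particular, multiplying the noise variances of individual coordinates by factors $2^{\epsilon_r}$ changes the information by at most $\sum_r|\epsilon_r|$.

\subsection{A Bound for Each Receiver}
In each slot, put $\bu_j=2^{-\tau/2}\bT_j^{-1}\mathbf x_j$. This signal has average power at most one. After multiplying by $2^{-\tau/2}\bB_k$, receiver $k$ observes $\bv_k+\bs_k$ in Gaussian noise whose covariance lies between $2^{-2\tau}\mathbf I$ and $\mathbf I$. Here
\[
\bv_k=2^{a_{kk}/2}e^{\iota\theta_{kk}}\bG_{kk}\bu_k,\qquad
\bs_k=\sum_{j\ne k}2^{a_{kj}/2}e^{\iota\theta_{kj}}\bG_{kj}\bu_j .
\]
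For a sequence $\mathbf A$ of $n$ vectors, let $nI_{\mathbf A}(z)$ be the information that it conveys through white noise of variance $2^z$. By \eqref{eq:noise}, $I_{\mathbf A}$ is nonincreasing and $m$-Lipschitz. The power constraint gives $I_{\bu_j}(0)\le M_j\log(1+1/M_j)<2$.

\begin{lemma}\label{lem:cut}
There is a sequence $\epsilon_n\to0$ such that, for all $0\le b\le b'$,
\[
R_k\le N_kb-I_{\bs_k}(0)+I_{\bs_k}(b)+D_k(b'-b)+I_{\bu_k}(b'-a_{kk})+3m\kappa+\epsilon_n .
\]
\end{lemma}

\begin{IEEEproof}
The information between $\bu_k$ and the output equals the information conveyed by $\bv_k+\bs_k$, minus that conveyed by $\bs_k$ alone through the same noise. Fano's inequality and \eqref{eq:noise} therefore give
\[
R_k\le I_{\bv_k+\bs_k}(0)-I_{\bs_k}(0)+2m\kappa+\epsilon_n .
\]
By \eqref{eq:noise} and the independence of $\bv_k$ and $\bs_k$,
\[
I_{\bv_k+\bs_k}(0)\le N_kb+I_{\bv_k+\bs_k}(b)\le N_kb+I_{\bs_k}(b)+I_{\bv_k}(b).
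\]
In each slot, $\bv_k$ lies in a known subspace of dimension $D_k$. Raising the noise variance from $2^b$ to $2^{b'+\tau}$ thus loses at most $D_k(b'-b+\tau)$ bits per slot. Since $\|\bG_{kk}\|^2\le2^\tau$, the resulting observation is a degraded version of $\bu_k$ in white noise of variance $2^{b'-a_{kk}}$. Hence $I_{\bv_k}(b)\le D_k(b'-b+\kappa)+I_{\bu_k}(b'-a_{kk})$.
\end{IEEEproof}

\subsection{The Profile of a Code}
Let $I_{\mathbf A}(z;r)$ be defined like $I_{\mathbf A}(z)$, but with noise variance $2^z$ on ports $1,\dots,r$ and $2^{z+w}$ on the remaining ports. For $p\in\cP_j$ and $q\in\cQ_i$, put
\[
\tilde\alpha_p(z)=\frac{I_{\bu_j}(z;p)-I_{\bu_j}(z;p-1)}{w},\qquad
\tilde\beta_q(z)=\frac{I_{\bs_i}(z;q)-I_{\bs_i}(z;q-1)}{w}.
\]
These functions take values in $[0,1]$, by \eqref{eq:noise}. Their sums over the ports of a terminal telescope to $(I_{\mathbf A}(z)-I_{\mathbf A}(z+w))/w$. Integrating, we obtain for $z_0\le0\le b$
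\begin{align}
\int_{z_0}^0\sum_{p\in\cP_k}\tilde\alpha_p&=\frac1w\int_{z_0}^{z_0+w}I_{\bu_k}-\frac1w\int_0^wI_{\bu_k}\ \ge\ I_{\bu_k}(z_0)-mw-2,\label{eq:inta}\\
\int_0^b\sum_{q\in\cQ_k}\tilde\beta_q&=\frac1w\int_0^wI_{\bs_k}-\frac1w\int_b^{b+w}I_{\bs_k}\ \le\ I_{\bs_k}(0)-I_{\bs_k}(b)+mw.\label{eq:intb}
\end{align}

\begin{lemma}\label{lem:dom}
For every edge $pq$ over link $(i,j)$ and every $z$, we have $\tilde\beta_q(z)\ge\tilde\alpha_p(z-a_{ij})-2m\kappa'/w$.
\end{lemma}

\begin{IEEEproof}
Lowering the noise variance on a port is equivalent to taking a second look at that port through independent noise. Thus $nw\tilde\beta_q(z)$ is the information about the inputs in a second look at port $q$, given the observation that defines $I_{\bs_i}(z;q-1)$. Conditioning on further variables can only reduce this information, as long as they are independent of the noise in the second look given the inputs.

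We condition on the signal of the other interferer. We also condition on noisy looks at those ports $p'$ of transmitter $j$ that have no edge to receiver $i$. These looks have noise variance $2^{z-a_{ij}}$ if $p'<p$, and $2^{z-a_{ij}+w}$ if $p'>p$.

What remains is one observation of each port of $\bu_j$, together with a second look at port $p$. Because the matching preserves order, the ports with the lower noise variance are exactly those before $p$. The information in the second look is therefore the difference that defines $nw\tilde\alpha_p(z-a_{ij})$, except that some noise variances are multiplied by factors $|\lambda_{q'p'}|^{-2}\in[2^{-\xi},2^\xi]$. By \eqref{eq:noise}, these factors change each of the two terms by at most $nm\kappa'$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:outer}]
Take $n$ so large that $\epsilon_n<1$. Set $\alpha_p=(\tilde\alpha_p-2m\kappa'/w)^+$ on $[-L,0)$ and $\beta_q=\tilde\beta_q$ on $[0,L)$, with value zero elsewhere. This profile is admissible by Lemma~\ref{lem:dom}. If $b'\le a_{kk}$, then \eqref{eq:inta} bounds $I_{\bu_k}(b'-a_{kk})$ by the last term of \eqref{eq:Phi} plus $mw+2+2m^2\kappa'L/w$. If $b'>a_{kk}$, the same bound holds because $I_{\bu_k}(b'-a_{kk})<2$. Substituting this bound and \eqref{eq:intb} into Lemma~\ref{lem:cut} gives $R_k\le\Phi_k(b,b')+\Delta_w$.
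\end{IEEEproof}

\section{Achievability Proof}\label{sec:inner}
Our scheme loses a bounded number of bits for every layer of the signal. We therefore say that a profile has \emph{variation $V$} if each of its functions has total variation at most $V$ on $\mathbb R$.

\begin{proposition}\label{prop:inner}
If an admissible profile has variation $V$, then the following rates are achievable:
\[
R_k=\Big(\min_{0\le b\le b'}\Phi_k(b,b')-cm\big[(V+1)(\kappa'+\log2m)+\kappa\big]\Big)^+,\qquad k=1,2,3.
\]
\end{proposition}

We prove this in the next three subsections, and then show how to make $V$ small.

\subsection{Matching the Fading States}
Fix a small $\epsilon>0$ and large integers $Q$ and $J$. The transmitters are silent when $\tau+\xi>1/\epsilon$. We partition the other values of $\bH$ into finitely many \emph{cells}. Within a cell, the $\bG_{ij}$ vary by at most $\epsilon$ in norm, and $\tau$ and $\xi$ vary by at most one. Below, $\bG_{ij}$, $\tau$ and $\xi$ denote the values at a fixed point of the cell.

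Round each phase to the nearest multiple of $2\pi/Q$. A \emph{block} consists of $Q^9J$ slots from one cell, in which each of the $Q^9$ rounded phase patterns occurs $J$ times. The patterns are equally likely and independent of $\bH$. By the law of large numbers, all but a vanishing fraction of the nonsilent slots can be arranged into blocks. The symbols $\bu_j$ of a block are chosen in advance, and each is sent when a slot of the right kind occurs. Only the current state is needed for this.

The symbols $\bu_j$ will have energy at most one per slot, on average over the block. Transmitter $j$ sends $2^{-(\tau+1)/2}\bT_j(t)\bu_j$, which meets the power constraint. Receiver $i$ multiplies its observation by $2^{(\tau+1)/2}\bB_i(t)$. The result is the channel with matrices $\bG_{ij}$ and rounded phases, plus two error terms. One is Gaussian noise of variance at most $2^{2\tau+2}$ per port. The other is due to the cell size and the rounding. We take $\epsilon$ small and then $Q$ large, depending on $L$ but not on $J$, so that this second term has average energy at most one per slot.

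All terminals now apply the unitary discrete Fourier transform on $\mathbb Z_Q^9$ to the index of the phase pattern. We call the new index $\nu$ the \emph{position}. The phase of link $(i,j)$ becomes a shift of position by the unit vector $\mathbf 1_{ij}$. The transmitters use only the positions in $\{0,\dots,Q-2\}^9$, so no shift wraps around.

A \emph{site} is a pair consisting of a port and a position in $\mathbb Z^9$. Each site in use carries a vector in $\mathbb C^J$. For every edge $pq$ over link $(i,j)$, join the site $(p,\nu)$ to the site $(q,\nu+\mathbf 1_{ij})$. Call the connected components \emph{threads}. A path in a thread follows the hexagon in one direction, and each lap changes the position by the same nonzero vector. The coordinates $\nu_{kk}$ are constant on a thread. This has two consequences.
\begin{enumerate}
\item Threads contain no cycles. We can thus assign a scale $\rho\ne0$ to every site so that, along every edge,
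\begin{equation}\label{eq:rho}
\rho(q,\nu+\mathbf 1_{ij})=2^{a_{ij}/2}\lambda_{qp}\,\rho(p,\nu).
\end{equation}
\item For each $k$ and $\nu$, the sites $(p,\nu)$ with $p\in\cP_k$ and the sites $(q,\nu+\mathbf 1_{kk})$ with $q\in\cQ_k$ lie on $M_k+N_k$ different threads.
\end{enumerate}
Each thread is given an independent Haar-distributed unitary matrix $\bW$ of size $J\times J$, known to all terminals. The interfering links preserve threads, so these rotations do not disturb alignment. By the second property, they are independent for the signals that a receiver has to separate.

\subsection{Aligning the Digits}
At a site with scale $\rho$, a \emph{digit} is a pair $(l,s)\in\mathbb Z\times\{1,\dots,J\}$. Its level is $z_l=\log|2^l\rho|^2$, so consecutive levels differ by two. A finite set $\cD$ of digits defines a constellation $\cX\subset\mathbb C^J$ with $4^{|\cD|}$ points. Its points are the vectors whose $s$th entries have the form
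\[
\rho\sum_{l:\,(l,s)\in\cD}2^l(b_{ls}+\iota b'_{ls}),\qquad b_{ls},b'_{ls}\in\{0,1\}.
\]
Put $\eta=\xi+\log8m$ and $\alpha_p^-(z)=\inf_{|z'-z|\le\eta}\alpha_p(z')$. We choose
\[
\cD=\{(l,s):s\le J\alpha_p^-(z_l)\}\ \text{ at a transmit site},\qquad
\cD=\{(l,s):s\le J\beta_q(z_l)\}\ \text{ at a receive site}.
\]
Independently at each transmit site in use, we draw a uniform point of $\cX$ and multiply it by the matrix $\bW$ of the thread. All transmitted digits have level below $-\eta$. Each entry of the point therefore has energy at most $8\cdot2^{-\eta}\le1/m$, as required.

By \eqref{eq:rho}, a transmitted digit $(l,s)$ arrives at an adjacent receive site as the digit $(l,s)$, with level $z_l'=z_l+a_{ij}+\log|\lambda_{qp}|^2$. Suppose that $z'_l\ge0$. Since $\eta\ge\xi+2$, condition \eqref{eq:adm} shows that both $\beta_q(z'_l)$ and $\beta_q(z'_l+2)$ are at least $\alpha_p^-(z_l)$. Hence $(l,s)$ and $(l+1,s)$ both belong to the digit set of the receive site.

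For fixed $s$, call a maximal set of consecutive indices $l$ in $\cD$ a \emph{run}. We have just shown that neither interferer uses the top digit of a run at the receive site. When the two interfering signals are added, every carry stays inside its run. The interference at the site is therefore $\bW$ times a point of its constellation, plus a remainder from the digits of negative level. This remainder has average energy at most $32$ per entry.

For a site of port $v$, let $\mathsf N_v(z)$ be the number of vectors $\bd\in\cX-\cX$ with $\|\bd\|^2\le2^zJ$. The following estimate is proved in the Appendix.

\begin{lemma}\label{lem:count}
Let $\gamma=c\eta(V+1)$. As $J\to\infty$, at transmit and receive sites respectively,
\begin{align*}
\log\mathsf N_p(z)&\le\log|\cX|-J\int_z^\infty\alpha_p+J\gamma+\mathrm o(J),\\
\log\mathsf N_q(z)&\le J\int_0^z\beta_q+J\gamma+\mathrm o(J)\qquad(z\ge0).
\end{align*}
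\end{lemma}

\subsection{Separating the Desired Signal}
Fix a user $k$ and a position $\nu$ in use. Apart from the error terms and the remainder, receiver $k$ observes at position $\nu+\mathbf 1_{kk}$ the vector
\[
\mathbf Y_\nu=\sum_{v\in\cP_k\cup\cQ_k}\mathbf g_v\otimes\bW_v\mathbf c_v\ \in\ \mathbb C^{N_k}\otimes\mathbb C^J .
\]
Here $\mathbf g_v$ is the column of $[\bG_{kk}\ \ \mathbf I]$ for port $v$, and the $\bW_v$ are independent. The vector $\mathbf c_v$ lies in $2^{a_{kk}/2}\cX_v$ for a transmit port and in $\cX_v$ for a receive port, where $\cX_v$ is the constellation of the corresponding site.

Let $\Xi_\nu$ be the number of tuples $(\bd_v)$, each $\bd_v$ being a difference of two possible values of $\mathbf c_v$, such that
\begin{equation}\label{eq:collide}
\Big\|\sum_v\mathbf g_v\otimes\bW_v\bd_v\Big\|^2\le2N_kJ .
\end{equation}
Round the entries of $\mathbf Y_\nu$ to the nearest Gaussian integers. Two tuples $(\mathbf c_v)$ with the same rounded output have a difference that satisfies \eqref{eq:collide}. So the rounded output leaves at most $\Xi_\nu$ possibilities for the desired signal at position $\nu$.

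To bound $\E\,\Xi_\nu$, fix a tuple $(\bd_v)$. Let $z_v$ be the least nonnegative integer with $\|\bd_v\|^2\le2^{z_v}J$. Choose a frame $\cS$, and condition on the $\bW_v$ with $v\notin\cS$. Then \eqref{eq:collide} confines each $\bW_v\bd_v$ with $v\in\cS$ to a fixed ball of radius $r$, where $r^2=2^{\tau+1}N_kJ$. These vectors are independent and uniform on spheres in $\mathbb R^{2J}$.

The part of a sphere that lies in a ball of radius $r$ has no more area than a sphere of radius $r$, because surface area is monotone for convex bodies. It thus has probability at most $(r/\|\bd_v\|)^{2J-1}$. Also, $\|\bd_v\|^2>2^{z_v-1}J$ whenever $z_v\ge1$. Hence \eqref{eq:collide} has probability at most
\[
\prod_{v\in\cS}\big(4m\,2^{\tau-z_v}\big)^{J-1/2},
\]
where the factors with $z_v=0$ are trivially valid. The number of possible tuples $\mathbf z=(z_v)$ is bounded independently of $J$. We sum over them, choose the best frame for each, and apply Lemma~\ref{lem:count} and Jensen's inequality. This gives
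\begin{equation}\label{eq:info}
\frac1J\Big(\sum_{p\in\cP_k}\log|\cX_p|-\E\log\Xi_\nu\Big)\ge\min_{\mathbf z}\Psi(\mathbf z)-cm(\gamma+\tau+\log2m)-\mathrm o(1),
\end{equation}
where
\[
\Psi(\mathbf z)=\max_{\cS}\sum_{v\in\cS}z_v+\sum_{p\in\cP_k}\int_{z_p}^\infty\alpha_p(z-a_{kk})\,dz-\sum_{q\in\cQ_k}\int_0^{z_q}\beta_q(z)\,dz .
\]

\begin{lemma}\label{lem:match}
For every nonnegative $\mathbf z$, we have $\Psi(\mathbf z)\ge\min_{0\le b\le b'}\Phi_k(b,b')$.
\end{lemma}

\begin{IEEEproof}
Let $A(z)$ and $B(z)$ be the numbers of transmit and receive ports with $z_v>z$. Build a frame by taking ports in decreasing order of $z_v$, skipping transmit ports once $D_k$ of them have been taken. It contains $\min\{N_k,\min(A,D_k)+B\}$ ports with $z_v>z$. Thus $\Psi(\mathbf z)$ is at least the integral over $z\ge0$ of
\[
\min\{N_k,\min(A,D_k)+B\}+\sum_{p:\,z_p\le z}\alpha_p(z-a_{kk})-\sum_{q:\,z_q>z}\beta_q(z).
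\]
The last sum is at most $B$ and at most $\sum_q\beta_q(z)$. There are three cases.
\begin{itemize}
\item If $\min(A,D_k)+B\ge N_k$, the integrand is at least $N_k-\sum_q\beta_q(z)$.
\item Otherwise, if $A\ge D_k$, it is at least $D_k$.
\item Otherwise, it is at least $A+\sum_{p:\,z_p\le z}\alpha_p(z-a_{kk})\ge\sum_p\alpha_p(z-a_{kk})$.
\end{itemize}
Since $A$ and $B$ are nonincreasing and eventually zero, these cases occur on consecutive intervals $[0,b)$, $[b,b')$ and $[b',\infty)$. The integral is therefore at least $\Phi_k(b,b')$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:inner}]
The actual observation of a block differs from $(\mathbf Y_\nu)_\nu$ by an error of mean energy at most $c2^{2\tau}$ per entry. This error may depend on the signals. An integer variable with second moment $\sigma^2$ has entropy at most $\frac12\log(2\pi e(\sigma^2+1/12))$. Apply this to the difference between the rounded $\mathbf Y_\nu$ and the rounded observation. By concavity, the rounded $\mathbf Y_\nu$ together have entropy at most $cm(\tau+1)Q^9J$ given the observation. Hence
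\[
H(\bu_k\mid\mathbf y_k,\bW)\le cm(\tau+1)Q^9J+\sum_\nu\E\log\Xi_\nu .
\]
Together with \eqref{eq:info} and Lemma~\ref{lem:match}, this gives
\[
\liminf_{J\to\infty}\frac{I(\bu_k;\mathbf y_k\mid\bW)}{Q^9J}\ge\Big(1-\frac1Q\Big)^9\min_{b\le b'}\Phi_k(b,b')-cm(\gamma+\tau+\log2m).
\]
The blocks of a cell form a memoryless interference channel, with the rotations as a time-sharing variable. Random coding over blocks, with interference treated as noise, achieves these three mutual informations simultaneously. We average over the cells, let $Q\to\infty$, and then let $\epsilon\to0$. The fraction of silent slots vanishes, and the averages of $\tau$ and $\xi$ over the cells are at most $\kappa+1$ and $\kappa'+1$.
\end{IEEEproof}

\subsection{Reducing the Number of Layers}
\begin{lemma}\label{lem:var}
Let an admissible profile be given.
\begin{itemize}
\item[(a)] If $\Gamma$ has no closed chain, there is an admissible profile of variation $24m$ whose functions $\Phi_k$ are no smaller.
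\item[(b)] For every $w>0$, there is an admissible profile of variation $L/w+2$ whose functions $\Phi_k$ are smaller by at most $2mw$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(a) Since $\Gamma$ has no cycles, there are offsets $o(v)$ with $o(q)-o(p)=a_{ij}$ for every edge $pq$ over link $(i,j)$. Use the coordinate $z-o(v)$ at port $v$. In these coordinates, \eqref{eq:adm} compares $\alpha_p$ and $\beta_q$ at the same point. On the common axis, mark the endpoints of the interval $[-L,0)$ or $[0,L)$ of every port. There are at most $12m$ marks.

On each half-open interval between consecutive marks, replace every function by its nondecreasing right-continuous rearrangement. The constraint of an edge applies either on all of such an interval or on none of it, and rearrangement preserves order. So the new profile is admissible. Rearrangement moves mass upward. Hence no integral $\int_z^\infty\alpha_p$ decreases, and no integral $\int_0^b\beta_q$ increases. Each interval and each mark contributes at most one to the variation.

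(b) On $[-L,0)$ or $[0,L)$, as appropriate, replace the value of each function at $z$ by its average over $[z,z+w]$. This preserves \eqref{eq:adm} and makes the function $(1/w)$-Lipschitz on that interval. It lowers $\int_z^\infty\alpha_p$ by at most $w$ and raises $\int_0^b\beta_q$ by at most $w$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:const}]
By Lemma~\ref{lem:form}, $\Gamma$ has no closed chain, so $\kappa'=0$. Apply Proposition~\ref{prop:outer} with $w=1$, and Proposition~\ref{prop:inner} to the profile of Lemma~\ref{lem:var}(a). Both gaps are at most
\[
\Delta=cm\,(m\log2m+\kappa).
\]
Under Rayleigh fading, $\kappa$ depends only on the antenna numbers and ranks. There are finitely many choices of these for a given $m$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:sqrt}]
Put $\Lambda=m\kappa'+\log2m$, and take $w=\sqrt{L\Lambda}$ in Proposition~\ref{prop:outer} and Lemma~\ref{lem:var}(b). With Proposition~\ref{prop:inner}, both gaps are at most $cm(\sqrt{L\Lambda}+\Lambda+\kappa)$.
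\end{IEEEproof}

\section{The Cost of a Closed Chain}\label{sec:lower}
We now prove Theorem~\ref{thm:lower}. Fix an integer $d\ge1$, put $\ell=2d+2$, and take
\[
a_{11}=a_{22}=a_{33}=(\ell+1)d,\qquad a_{31}=(\ell+2)d,\qquad a_{ij}=\ell d\ \text{ otherwise}.
\]
Then $L=(\ell+2)d=2d(d+2)$. Each terminal has one port, so we index profiles by users. Call the interval $[-(r+1)d,-rd)$ \emph{layer} $r$.

Let each $\alpha_j$ be the indicator of the layers $0,2,\dots,\ell$, and let the $\beta_i$ be as small as \eqref{eq:adm} permits. This is the alternating pattern of \cite{CJS}. On $[0,a_{kk})$, we have $1-\beta_k(z)=\alpha_k(z-a_{kk})$. Hence $\Phi_k\ge(\ell/2+1)d=L/2$, and $(L/2,L/2,L/2)\in\cR(\ba)$. We show that a nearly optimal code must follow this pattern, and that it then loses information in every period.

\subsection{Two Constraints on a Code}
Given a code, define $\alpha_j=-I_{\mathbf x_j}'$ and $\beta_i=-I'_{\bs_i}$ on the whole real line. By the relation between information and minimum mean-square error (MMSE) \cite{GSV}, $-I'_{\mathbf A}(z)$ equals $2^{-z}/n$ times the MMSE of $\mathbf A$ in white noise of variance $2^z$. It lies in $[0,1]$. Revealing the other interferer cannot increase the MMSE, so
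\begin{equation}\label{eq:mmse1}
\beta_i(z)\ge\alpha_j(z-a_{ij})\qquad(i\ne j).
\end{equation}
At receiver $2$, both interferers have strength $\ell d$. Split the noise into two independent halves, attach one half to each interferer, and reveal the two noisy terms separately. Their estimation errors are independent, so their MMSEs add. With $\bar\alpha=(\alpha_1+\alpha_3)/2$, this and \eqref{eq:mmse1} give
\begin{equation}\label{eq:mmse2}
\beta_2(z+\ell d)\ge\max\{\bar\alpha(z),\ \bar\alpha(z-1)\}.
\end{equation}
Apply Lemma~\ref{lem:cut} with $b=b'=0$ and with $b=b'=a_{kk}$. Here $\kappa=0$ and $I_{\mathbf x_k}(0)\le1$. Adding the two bounds, we get
\begin{equation}\label{eq:two}
2R_k\le a_{kk}+\int_{-a_{kk}}^0\alpha_k-\int_0^{a_{kk}}\beta_k+2+2\epsilon_n .
\end{equation}

\subsection{The Alternating Pattern Is Forced}
For $u\in[0,d)$, write
\[
\alpha_j^r=\alpha_j\big(u-(r+1)d\big)\quad(0\le r\le\ell),\qquad
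\beta_i^r=\beta_i\big(u+(\ell-r-1)d\big)\quad(-1\le r\le\ell-1).
\]
As $u$ varies, these values cover the ranges of integration in \eqref{eq:two}. Apart from $\alpha_2^\ell$, $\alpha_3^\ell$, $\beta_1^{-1}$ and $\beta_2^{-1}$, they form two sequences:
\begin{align*}
\text{even:}&\quad\alpha_1^0,\ \beta_2^0,\ \alpha_3^0,\ \beta_1^0,\ \alpha_2^0,\ \beta_3^0,\ \alpha_1^2,\ \dots,\ \beta_3^{\ell-2},\ \alpha_1^\ell,\\
\text{odd:}&\quad\beta_3^{-1},\ \alpha_1^1,\ \beta_2^1,\ \alpha_3^1,\ \beta_1^1,\ \alpha_2^1,\ \beta_3^1,\ \dots,\ \alpha_2^{\ell-1},\ \beta_3^{\ell-1}.
\end{align*}
By \eqref{eq:mmse1}, every $\beta$ is at least as large as its neighbors. Define
\[
E(u)=1+\sum_{\text{even}}\beta-\sum_{\text{even}}\alpha,\qquad
O(u)=\sum_{\text{odd}}\beta-\sum_{\text{odd}}\alpha,\qquad
G=\int_0^d(E+O)\,du .
\]
Summing \eqref{eq:two} over $k$ and using $\alpha_2^\ell+\alpha_3^\ell\le2$ yields
\begin{equation}\label{eq:sum}
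2(R_1+R_2+R_3)\le3L+6-G+6\epsilon_n .
\end{equation}

In the even sequence, leave out any one $\alpha$ and pair each remaining $\alpha$ with a neighboring $\beta$. This shows that every $\alpha$ in that sequence is at least $1-E$. In the odd sequence, leave out any one $\beta$ instead. This shows that every $\beta$ in it, and hence every $\alpha$, is at most $O$.

Next, subtract from each $\beta$ half of each of its neighbors. This writes $E+O$ as a sum of nonnegative terms, one for each $\beta$, plus the nonnegative term $1-(\alpha_1^0+\alpha_1^\ell)/2$. Keeping only the terms of receiver $2$ and using \eqref{eq:mmse2}, we obtain
\begin{equation}\label{eq:drop}
G\ge\int_{-\ell d}^0\big(\beta_2(z+\ell d)-\bar\alpha(z)\big)\,dz\ge\int_{-\ell d}^0\big(\bar\alpha(z-1)-\bar\alpha(z)\big)^+dz .
\end{equation}
The right side is the total decrease on $[-\ell d,0]$ of the moving average $f(z)=\int_{z-1}^z\bar\alpha$.

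Each even layer $r\le\ell-2$ contains a unit interval on which $\bar\alpha$ has mean at least $1-\frac1d\int E$. Each odd layer $r\le\ell-1$ contains one on which the mean is at most $\frac1d\int O$. So $f$ falls by at least $1-G/d$ between layer $r$ and layer $r-1$, for each of the $d$ values $r=2,4,\dots,\ell-2$. These falls occur on disjoint intervals. By \eqref{eq:drop}, $G\ge d(1-G/d)$, that is, $G\ge d/2$.

Since $d\ge\sqrt{L/2}-1$, \eqref{eq:sum} now gives
\[
R_1+R_2+R_3\le\frac{3L}2+3-\frac d4\le\frac{3L}2-\frac{\sqrt L}6+4 .
\]

Finally, let $F$ be a homogeneous function within $\mathrm o(\sqrt L)$ of the sum capacity. Scale $\ba$ by $\mu$, divide by $\mu$, and let $\mu\to\infty$. Theorem~\ref{thm:sqrt} and the homogeneity of $\cR$ show that $F(\ba)$ is the supremum of the sum rate over $\cR(\ba)$. For the strengths above, this is at least $3L/2$, a contradiction. This completes the proof of Theorem~\ref{thm:lower}.

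\section{Conclusion}
We have approximated the capacity region of the $3$-user fading MIMO-IC by one linear program, for all antenna numbers, channel ranks and link strengths. The gap is constant when the alignment chains are open, which is the case whenever the total numbers of transmit and receive antennas differ. With closed chains, the gap is $O(\sqrt{\log\mathrm{SNR}})$, and this order is attained by single-antenna users with phase fading.

We have not given a constant-gap formula for closed chains. By Theorem~\ref{thm:lower}, such a formula cannot in general be homogeneous in the link strengths. The outer bound holds for constant channels, but the scheme needs the phases to fade, and it uses very long blocks. We have also made no attempt to optimize the gap. With four or more users the interfering links no longer form a single cycle, so the equivalent channel of Section~\ref{sec:form} would have to be replaced.

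\appendix[Proof of Lemma~\ref{lem:count}]
Let $K(z)$ be the number of digits in $\cD$ of level below $z$, and let $K_0$ be the total number of runs. Let $l_0$ be the first index with $z_{l_0}\ge z$, and consider $\bd\in\cX-\cX$. A run with $s$ digits below $l_0$ contributes one of fewer than $2^{s+1}$ values to the real part of an entry of $\bd/\rho$ through those digits. The same holds for the imaginary part. The digits from $l_0$ on contribute multiples of $2^{l_0}$. Hence $\bd$ lies in one of at most $4^{K(z)+K_0}$ cosets of the lattice $2^{l_0}\rho\,\mathbb Z[\iota]^J$, whose spacing is at least $2^{z/2}$.

By comparing volumes, a ball of radius $\sqrt J$ contains at most $(\pi e(1+2^{-1/2})^2)^J\le32^J$ points of any translate of $\mathbb Z^{2J}$. Therefore
\begin{equation}\label{eq:app}
\log\mathsf N_v(z)\le2K(z)+2K_0+5J .
\end{equation}
Only $O(L)$ levels carry digits, so rounding $J\alpha_p^-$ or $J\beta_q$ down to integers affects the counts below by $\mathrm o(J)$.

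At a receive site, the number of runs that start at index $l$ is $(\lfloor J\beta_q(z_l)\rfloor-\lfloor J\beta_q(z_{l-1})\rfloor)^+$. Thus $K_0\le JV+\mathrm o(J)$. Comparing $\beta_q(z_l)$ with the values of $\beta_q$ on $[z_l,z_l+2]$ gives
\[
2K(z)\le2J\sum_{0\le z_l<z}\beta_q(z_l)\le J\Big(\int_0^z\beta_q+2+2V\Big).
\]
With \eqref{eq:app}, this proves the second bound.

At a transmit site, let $V_l$ be the variation of $\alpha_p$ on $[z_l-\eta-2,\,z_l+\eta]$. Each point lies in at most $\eta+2$ of these intervals, so $\sum_lV_l\le(\eta+2)V$. Since $|\alpha_p^-(z_l)-\alpha_p^-(z_{l-1})|\le V_l$, we have $K_0\le J(\eta+2)V+\mathrm o(J)$. Also, $\alpha_p\le\alpha_p^-(z_l)+V_l$ on $[z_l-2,z_l]$, and these intervals cover $[z,\infty)$ as $z_l$ ranges over the levels that are at least $z$. Hence
\[
\log|\cX|-2K(z)=2\sum_{z_l\ge z}\lfloor J\alpha_p^-(z_l)\rfloor\ge J\Big(\int_z^\infty\alpha_p-2(\eta+2)V\Big)-\mathrm o(J).
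\]
With \eqref{eq:app}, this proves the first bound.

\end{document}
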